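\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\cl}{\mathcal L}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I_H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\ce}{\mathcal E}
\newcommand{\fk}{\mathfrak K}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\avg}{avg}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
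\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlinear heat equation with rough noise]
{Spatial asymptotics for the nonlinear stochastic heat equation: rough noise destroys the Gaussian regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the almost sure spatial growth of solutions to the nonlinear stochastic heat equation driven by a noise which is white in time and fractional in space, with Hurst parameter $H\in(\frac14,\frac12)$. For white noise, a bounded diffusion coefficient produces Gaussian tails and peaks of order $(\log R)^{1/2}$. We show that this fails for rough noise. For every nonconstant positive Lipschitz coefficient which is periodic or almost periodic, the maximum over $[-R,R]$ is asymptotic to a constant times $(\log R)^{1/(1+2H)}$. We identify the constant and the limiting shapes of the peaks, through a large deviation principle whose rate function depends on the gradient. No bounded positive Lipschitz coefficient gives a faster order of growth.
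\end{abstract}

\maketitle

\section{Introduction}

We study the high peaks of the nonlinear stochastic heat equation
\begin{equation}\label{eq:she}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\si(u)\,\dot W,
\qquad t\ge0,\quad x\in\R,\qquad u(0,\cdot)=0 .
\end{equation}
Here $\dot W$ is the space-time derivative of a centered Gaussian field with covariance
\[
\E[W(t,x)W(r,y)]=\tfrac12\,(t\wedge r)\left(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\right),
\qquad \tfrac14<H<\tfrac12 .
\]
Any other constant initial value reduces to this one by a shift of $\si$. The equation was solved in \cite{BJQ} for affine $\si$ and in \cite{HHLNT} when $\si(0)=0$. Weak solutions for a general Lipschitz $\si$ were constructed in \cite{HW}.

How fast does $\max_{|x|\le R}u(t,x)$ grow with $R$, and which features of $\si$ decide the answer? For space-time white noise, Conus, Joseph and Khoshnevisan \cite{CJK} found that the \emph{size} of $\si$ decides. If $\si$ is bounded between two positive constants, the solution has Gaussian tails and the maximum is of order $(\log R)^{1/2}$, as in the additive case. If $\si$ is linear and the initial value is positive, the logarithm of the maximum is of order $(\log R)^{2/3}$. Colored noises with nonnegative covariance are treated in \cite{CJKS}, exact constants for linear $\si$ are found in \cite{Ch}, and upper bounds for sublinear $\si$ in \cite{CX}.

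For the rough noise above, the answer seems to be known only for linear equations. Chen, Hu, Nualart and Tindel \cite{CHNT} proved that for the parabolic Anderson model the logarithm of the maximum is asymptotic to a variational constant times $(\log R)^{1/(1+H)}$. Hu and Wang \cite{HW} obtained the order $(\log R)^{1/2}$ for constant $\si$. Both results continue the formulas known for $H\ge\frac12$. We show that the nonlinear equation does not follow this pattern. Assume from now on that
\begin{equation}\label{eq:hyp}
\si\text{ is Lipschitz},\qquad 0<\si_0\le\si\le\si_1<\infty .
\end{equation}
Then the growth is governed by the \emph{oscillations} of $\si$, and a new exponent appears.

We measure these oscillations as follows. For a function $F$ on $\R$, set
\begin{equation}\label{eq:energy}
e_F(z)=\kappa_H\int_\R|F(z+y)-F(z)|^2|y|^{2H-2}dy,\qquad \kappa_H=\frac{H(1-2H)}2 .
\end{equation}
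The function $e_\si$ is bounded and uniformly continuous. By subadditivity, the limits
\[
\Lambda_-=\lim_{L\to\infty}\inf_z\frac1L\int_z^{z+L}e_\si,\qquad
\Lambda_+=\lim_{L\to\infty}\sup_z\frac1L\int_z^{z+L}e_\si
\]
exist. If $\si$ is periodic or almost periodic, with Fourier series $\sum_nc_ne^{i\xi_nz}$, then so is $e_\si$, and Parseval's identity gives
\begin{equation}\label{eq:Lambda}
\Lambda_-=\Lambda_+=\Lambda:=\Gamma(2H+1)\sin(\pi H)\sum_n|c_n|^2|\xi_n|^{1-2H}.
\end{equation}
This number is positive unless $\si$ is constant. Next, for a time horizon $T$, consider the action
\begin{equation}\label{eq:action}
I(v)=\frac12\int_0^T\!\!\int_\R\frac{|\partial_tv-\frac12\partial_x^2v|^2}{|\partial_xv|^{1-2H}}\,dx\,dt,\qquad v(0,\cdot)=0,
\end{equation}
whose exact domain is given in Section \ref{sec:action}. Taking $T=1$, put
\begin{equation}\label{eq:const}
\ci=\inf\{I(v):\ v\in C_c^\infty((0,1]\times\R),\ v(1,0)=1\}.
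\end{equation}
We will see that $0<\ci<\infty$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, let $u$ be any solution of \eqref{eq:she} in the sense of Definition \ref{def:sol}, and let $t>0$. If $\Lambda_-=\Lambda_+=\Lambda$, in particular if $\si$ is periodic or almost periodic, then
\begin{equation}\label{eq:main}
\lim_{R\to\infty}(\log R)^{-\frac1{1+2H}}\max_{|x|\le R}u(t,x)=\Big(\frac{\Lambda\,t^H}{\ci}\Big)^{\frac1{1+2H}}\qquad\text{a.s.}
\end{equation}
For an arbitrary $\si$ satisfying \eqref{eq:hyp}, the upper limit is at most the right-hand side with $\Lambda=\Lambda_+$, and the lower limit is at least the right-hand side with $\Lambda=\Lambda_-$. Moreover $\liminf_{R\to\infty}(\log R)^{-1/2}\max_{|x|\le R}u(t,x)>0$ a.s.
\end{theorem}

The second result describes the tails and the shapes of the peaks. Let $\cx=C([0,T]\times\R)$, with the metric $\varrho(v,w)=\sum_{n\ge1}2^{-n}(1\wedge\sup_{[0,T]\times[-n,n]}|v-w|)$. Write $u^x=u(\cdot,x+\cdot)$.

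\begin{theorem}\label{thm:ldp}
Assume \eqref{eq:hyp} and $\Lambda_-=\Lambda_+=\Lambda>0$. Let $u$ be any solution of \eqref{eq:she}.

\noindent\emph{(i)} As $a\to\infty$, the fields $u^x/a$ satisfy a large deviation principle in $\cx$, with speed $a^{1+2H}$ and good rate function $I/\Lambda$. In particular, for $t>0$ and $x\in\R$,
\begin{equation}\label{eq:tail}
\lim_{a\to\infty}a^{-(1+2H)}\log\PP\big(u(t,x)\ge a\big)=-\frac{\ci}{\Lambda\,t^H}.
\end{equation}

\noindent\emph{(ii)} Almost surely, as $R\to\infty$, the set $\{(\log R)^{-1/(1+2H)}u^x:|x|\le R\}$ converges in the Hausdorff distance to the compact set $\{v\in\cx:I(v)\le\Lambda\}$.
\end{theorem}

Thus under \eqref{eq:hyp} the order of growth always lies between $(\log R)^{1/2}$ and $(\log R)^{1/(1+2H)}$, and both extremes occur. When $\Lambda_-=0$ we do not locate the order within this range. An arbitrarily small perturbation $\si(u)=1+\ep\sin u$ of the additive equation already changes the exponent. The coefficient $2+\sin u$ produces peaks of higher order than the larger coefficient $3$, in contrast with the comparison theorems for nonnegative covariances \cite{JKM,CK}. By \eqref{eq:tail}, the Gaussian concentration in the uniform norm proved for white noise in \cite{SZ} has no analogue here.

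The closest earlier results come from rough path theory. Cass, Litterer and Lyons \cite{CLL} proved Weibull tail bounds, with exponents up to $1+2H$, for differential equations driven by a fractional Brownian motion in time. Boedihardjo and Geng \cite{BG} showed that this exponent is essentially sharp for line integrals along a planar fractional Brownian motion, so that bounded vector fields need not give Gaussian tails. In our setting the equation is scalar, the roughness is in space, and we obtain the exact constant and the rate function. Theorem \ref{thm:ldp} also differs from the small noise principle of \cite{LWZ}: the equation for $u/a$ has the rapidly oscillating coefficient $\si(a\,\cdot)$, and neither the speed nor the rate function is that of Freidlin and Wentzell.

The mechanism is the following. On a peak $u\approx av$, the function $\si(u)$ oscillates in space at frequency $a|\partial_xv|$. It therefore transfers to large scales the modes of $\dot W$ at that frequency, where the spectral density is of order $(a|\partial_xv|)^{1-2H}$. A peak amplifies the noise which creates it. The proof has three parts.

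\step{(i) Tail estimates.} For the upper bound we condition on the rare event and represent the conditioning by a drift, in the spirit of \cite{BD,Le}. Compactness and an averaging lemma then identify the cost. For the lower bound, the action degenerates at the flat initial condition and at the top of each peak, which is where the growth must take place. We steer the solution with a feedback control, defined at each time by a quadratic minimization problem.

\step{(ii) Matching the two bounds.} The lower bound is obtained for smooth profiles. Since $I$ is not convex, mollification alone does not approximate it. We repair the mollified profile by small random bumps placed where its gradient cancels.

\step{(iii) Spatial behavior.} The lower bounds of \cite{CJK,CJKS,CHNT} approximate the solution by independent localized copies. This requires stability estimates which we do not have, and we do not even assume uniqueness. We use instead that controls with disjoint supports have uncorrelated Girsanov densities. We then apply the second moment method to their average, as in the detection of sparse signals (see e.g.\ \cite{ABDL}).

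\smallskip
Section \ref{sec:prelim} collects the facts we need on the noise and on stochastic convolutions. Section \ref{sec:action} studies the action. The tail estimates are proved in Section \ref{sec:tails}, and the two theorems in Section \ref{sec:proof}. The appendix contains an estimate for the deterministic heat equation.

\section{The nonlinear stochastic heat equation}\label{sec:prelim}

We fix $T>0$ and set
\[
s=\tfrac12-H\in(0,\tfrac14),\qquad\text{so that}\qquad 1+2H=2-2s\quad\text{and}\quad s<H .
\]
We also fix $\alpha\in(s,H)$. A prime denotes the derivative in space, $F_t=F(t,\cdot)$, $\jb x=1+|x|$, and $\cl=\partial_t-\frac12\partial_x^2$. The heat kernel is $p_t$, and $\cg g(t)=\int_0^tp_{t-r}*g_r\,dr$. For $z=(t,x)$ and $\bar z=(\bar t,\bar x)$ we put $d(z,\bar z)=|t-\bar t|^{1/2}+|x-\bar x|$. Constants $C$ may depend on $H,\si,T$ and on parameters fixed along the way, but never on the height $a$ or on a spatial base point.

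\subsection{Representation of the noise}
Let $\nu(dx,dy)=\kappa_H|x-y|^{-1-2s}dx\,dy$ and $\fk=L^2(\R^2,\nu)$. Write $D\vp(x,y)=\vp(x)-\vp(y)$, and for an interval $J$ set
\[
[\vp]_J^2=\int_{J\times J}|D\vp|^2d\nu,\qquad[\vp]=[\vp]_\R .
\]
The It\^o integral $\int\vp\,dW$ has quadratic variation $\int[\vp_r]^2dr$ (see \cite[Section 2.1]{HHLNT}). Hence $W$ defines a cylindrical Wiener process on the closure of the range of $D$ in $\fk$. Enlarge the probability space by an independent cylindrical Wiener process on the orthogonal complement. This gives a cylindrical Wiener process $B$ on $\fk$ such that
\[
\int\vp\,dW=\int D\vp\,dB .
\]

Let $|F|\le\si_1$. Since $D(\vp F)(x,y)=\vp(x)DF(x,y)+F(y)D\vp(x,y)$, we have
\begin{equation}\label{eq:product}
[\vp F]\le\si_1[\vp]+\Big(\int_\R\vp^2e_F\Big)^{1/2}.
\end{equation}
Furthermore, if $|F(x+y)-F(x)|\le\sum_iA_i|y|^{\alpha_i}$ for $|y|\le1$, with finitely many $\alpha_i\in(s,1]$, then
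\begin{equation}\label{eq:interp}
e_F(x)\le C\Big(1+\sum_iA_i^{2s/\alpha_i}\Big).
\end{equation}
Indeed, $\int_\R(1\wedge A^2|y|^{2\alpha_i})|y|^{-1-2s}dy=CA^{2s/\alpha_i}$. By Minkowski's inequality, if $F$ is random and its increments obey the same bound in $L^m(\Omega)$, then \eqref{eq:interp} holds in $L^{m/2}(\Omega)$.

\subsection{Stochastic convolutions and solutions}
By scaling, for $0<\tau\le T$ and $j=0,1,2$,
\begin{equation}\label{eq:kernel}
[\partial_x^jp_\tau]\le C\tau^{-\frac j2-\frac14-\frac s2},\qquad
\|\jb\cdot\,\partial_x^jp_\tau(x-\cdot)\|_2\le C\jb x\tau^{-\frac j2-\frac14}.
\end{equation}
For a function $Z$ on $[0,T]\times\R$ we use the weighted H\"older seminorm
\[
N(Z)=\sup_{0<d(z,\bar z)\le1}\frac{|Z(z)-Z(\bar z)|}{\jb x^{\alpha/s}\,d(z,\bar z)^\alpha}.
\]

\begin{lemma}\label{lem:conv}
Let $F$ be predictable with $|F|\le\si_1$, and let
\[
Z(t,x)=\int_0^t\!\!\int_\R p_{t-r}(x-y)F_r(y)W(dr,dy).
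\]
Let $d=d(z,\bar z)\le1$ and $\vp_r=p_{t-r}(x-\cdot)\1_{r<t}-p_{\bar t-r}(\bar x-\cdot)\1_{r<\bar t}$.

\noindent\emph{(i)} If $m\ge2$ and $\|e_{F_r}(y)\|_{L^{m/2}}\le K^2$ for all $r,y$, then $\|Z(z)-Z(\bar z)\|_{L^m}\le C(d^H+Kd^{1/2})$.

\noindent\emph{(ii)} Suppose $e_{F_r}(y)\le\jb y^2K(r)^2$ for a random function $K\ge1$, and set $K_*=\|K\|_{L^{2/s}(0,T)}$. Then
\begin{equation}\label{eq:qv}
\int_0^T[\vp_rF_r]^2dr\le C\jb x^2d^{2H}K_*^2,
\end{equation}
and $\|N(Z)\|_{L^m}\le C\|K_*\|_{L^m}$ for all large $m$.
\end{lemma}

\begin{proof}
Assume $\bar t\le t$. For $r\ge t-2d^2$, bound the two terms of $\vp_r$ separately by \eqref{eq:kernel}. For $r<t-2d^2$, the mean value theorem gives the bounds \eqref{eq:kernel} with $j=0$ and $\tau=t-r$, multiplied by $d\,(t-r)^{-1/2}$. Integrating in $r$, we get
\begin{equation}\label{eq:phi}
\int[\vp_r]^2dr\le Cd^{2H},\quad\int\|\vp_r\|_2^2dr\le Cd,\quad
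\Big(\int\|\jb\cdot\vp_r\|_2^{\frac2{1-s}}dr\Big)^{1-s}\le C\jb x^2d^{2H}.
\end{equation}
The last bound holds without weights as well. Item (i) follows from \eqref{eq:product} and the inequalities of Burkholder and Minkowski. Relation \eqref{eq:qv} follows from \eqref{eq:product} and H\"older's inequality in time.

By Burkholder's inequality and Kolmogorov's criterion, if $m$ is large, the $\alpha$-H\"older seminorm of $Z$ for the distance $d$ on $[0,T]\times[n-2,n+2]$ has $L^m$ norm at most $C\jb n\|K_*\|_{L^m}$. Since $\alpha>s$, the series $\sum_{n\in\mathbb Z}\jb n^{m(1-\alpha/s)}$ converges for large $m$. This proves (ii).
\end{proof}

\begin{definition}\label{def:sol}
A solution of \eqref{eq:she} is a continuous adapted field $u$, on some filtered probability space carrying the noise $W$, such that for all $(t,x)$
\[
u(t,x)=\int_0^t\!\!\int_\R p_{t-r}(x-y)\si(u(r,y))W(dr,dy)\qquad\text{a.s.},
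\]
and such that for all $T>0$ and $m\ge2$
\begin{equation}\label{eq:class}
\sup_{t\le T}\ \sup_{0<|x-y|\le1}|x-y|^{-H}\|u(t,x)-u(t,y)\|_{L^m}<\infty .
\end{equation}
\end{definition}

\begin{remark}
Solutions exist. In \cite[Theorem 1.5]{HW}, weak solutions are obtained as limits in law of the solutions $u^\ep$ driven by spatially mollified noises. These limits satisfy \eqref{eq:class}. Indeed, mollification decreases the covariance, so Lemma \ref{lem:conv}(i) applies to $u^\ep$. The best constant $K$ is finite, because $u^\ep$ is $\frac12$-H\"older in space in $L^m(\Omega)$. By \eqref{eq:interp} it satisfies $K\le C(1+K)^{s/H}$. Hence $K$ is bounded uniformly in $\ep$, and Fatou's lemma gives \eqref{eq:class}.
\end{remark}

If $u$ is a solution, so is each $u^x$, for the shifted noise. By Lemma \ref{lem:conv}(i) and the Kolmogorov argument above, $N(u)$ has finite moments of all orders.

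\section{Preliminaries on the action}\label{sec:action}

\subsection{Compactness}
Let $\cv$ be the set of $v\in\cx$ such that $v_0=0$, $|v|\le C\jb x$, $v_t\in C^1(\R)$ for a.e.\ $t$, and $t\mapsto\sup_x|v_t'(x)|/\jb x$ belongs to $L^2(0,T)$. If $v\in\cv$ and the distribution $\cl v$ is a locally integrable function, we define
\[
I(v)=\int_0^T\!\!\int_\R j(v),\qquad j(v)=\tfrac12|\cl v|^2|v'|^{-2s},
\]
with $j(v)=0$ where $\cl v=0$. Otherwise $I(v)=\infty$. Thus $I(v)<\infty$ means that $\cl v=|v'|^sk$ for some $k\in L^2$ which vanishes where $v'=0$, and then $I(v)=\frac12\|k\|_2^2$. By the Riesz representation theorem, for $v\in\cv$ we have $I(v)\le M$ if and only if
\begin{equation}\label{eq:dual}
\jb{\cl v,\vp}^2\le2M\iint\vp^2|v'|^{2s}\qquad\text{for all }\vp\in C_c^\infty((0,T)\times\R).
\end{equation}

Fix $\theta\in(0,\frac12-2s)$ and set
\[
\|f\|_*=\sup_x\jb x^{-1}\Big(|f(x)|+\sup_{0<|y|\le1}|y|^{-\theta}|f(x+y)-f(x)|\Big).
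\]
The exponent $\varkappa=\frac34+\frac{s+\theta}2$ is smaller than $1-\frac s2$. So the inequalities of Young and H\"older give
\begin{equation}\label{eq:young}
\Big\|\int_0^t(t-r)^{-\varkappa}K(r)f(r)\,dr\Big\|_{L^2(0,T)}\le C\|K\|_{L^{2/s}(0,T)}\|f\|_{L^2(0,T)} .
\end{equation}

\begin{lemma}\label{lem:compact}
\emph{(i)} Suppose that $v_n(0,\cdot)=0$, that $|v_n(z)-v_n(\bar z)|\le C\jb x\,d(z,\bar z)^H$ when $d(z,\bar z)\le1$, and that $\int_0^T\|v_n'(t)\|_*^2dt\le C$. Then a subsequence converges in $\cx$ to some $v\in\cv$, and $\iint\vp^2|v_n'|^{2s}\to\iint\vp^2|v'|^{2s}$ for every test function $\vp$.

\noindent\emph{(ii)} If $I(v)<\infty$ and $g=\cl v$, then $v=\cg g$, $v$ is uniformly continuous, and
\[
\|v\|_\infty+\|g\|_{L^{2/(1+s)}(0,T;L^2(\R))}\le C\,I(v)^{1/(2-2s)} .
\]
The level sets of $I$ are compact in $\cx$.
\end{lemma}

\begin{proof}
(i) By Arzel\`a--Ascoli, a subsequence converges in $\cx$. On a bounded interval $J$ we have $\|f'\|_\infty\le C\|f\|_\infty^{\theta/(1+\theta)}\|f\|_{C^{1+\theta}}^{1/(1+\theta)}$. Hence $(v_n')$ is Cauchy in $L^2(0,T;C(J))$, and the assertions follow with Fatou's lemma.

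(ii) Write $g=|v'|^sk$. Uniqueness for the heat equation among functions of polynomial growth gives $v=\cg g$. For $0<\ep\le1$ let $A_\ep(t)=\sup_x|v_t'(x)|/\jb{\ep x}$, which belongs to $L^2(0,T)$. Uniformly in $\ep$,
\[
A_\ep(t)\le C\int_0^t(t-r)^{-3/4}A_\ep(r)^s\|k_r\|_2\,dr .
\]
By \eqref{eq:young}, $\|A_\ep\|_2\le C\|A_\ep\|_2^s\|k\|_2$. Letting $\ep\to0$ shows that $\|v'\|_{L^2(0,T;L^\infty)}\le C\|k\|_2^{1/(1-s)}$. This gives the bound on $g$.

The last estimate in \eqref{eq:phi} now yields $|v(z)-v(\bar z)|\le C\|k\|_2^{1/(1-s)}d(z,\bar z)^H$, and \eqref{eq:young} bounds $\int\|v_t'\|_*^2dt$ in terms of $\|k\|_2$. So (i) applies to any sequence in a level set, and \eqref{eq:dual} passes to the limit.
\end{proof}

\subsection{Approximation by smooth profiles}
Our lower bound will be proved for the following profiles.

\begin{definition}
A function $v\in C_c^\infty((0,T]\times\R)$ is \emph{admissible} if $\iint|\cl v|^2|v'|^{-\gamma}<\infty$ for every $\gamma\in(0,1)$.
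\end{definition}

A \emph{seed} for a compact rectangle $S\subset\R^2$ is a function $\psi\in C_c^\infty(\R^2)$ with $|\psi'|\ge1$ on $S$ and $\int_{\R^2}|\cl\psi|^2|\psi'|^{-\gamma}<\infty$ for all $\gamma\in(0,1)$. Seeds exist. Take a large multiple of $\zeta_1(t)\zeta_2(x)$, where the $\zeta_i$ are translates and dilates of $e^{-1/(1-y^2)}\1_{|y|<1}$, the interior of the support contains $S$, and the center of $\zeta_2$ lies outside the projection of $S$. Then $\zeta_2'$ has a single simple zero inside its support, and every derivative of $\zeta_i$ is $\zeta_i$ times a rational function. This gives the integrability. If $S\subset\{t>0\}$, the seed can be taken with support in $\{t>0\}$.

If $\la$ is uniform on $[1,2]$ and $\gamma\in(0,1)$, then, considering separately the case $|x|\ge4|y|$,
\begin{equation}\label{eq:generic}
\E|x+\la y|^{-\gamma}\le C_\gamma\min(|x|^{-\gamma},|y|^{-\gamma}).
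\end{equation}
Let the $\la_i$ be independent copies of $\la$. Applying \eqref{eq:generic} to one variable at a time, we find that for smooth functions $v,\psi_i$, where the supports of the $\psi_i$ have bounded overlap,
\begin{equation}\label{eq:seeding}
\E\,j\Big(v+\sum_i\la_i\psi_i\Big)\le\frac{C|\cl v|^2}{\max(|v'|,\max_i|\psi_i'|)^{2s}}+C\sum_ij(\psi_i).
\end{equation}

\begin{proposition}\label{prop:density}
If $I(v)<\infty$, there are admissible $v_n\to v$ in $\cx$ with $\limsup I(v_n)\le I(v)$.
\end{proposition}

\begin{proof}
After a small shift in time, we may assume that $v=0$ for $t\le2\tau$, for some $\tau>0$. Write $g=\cl v=|f|^sk$ with $f=v'$. Extend $g$ and $k$ by zero to $\R^2$, and extend $v$ as $\cg g$.

\step{Step 1: Good and bad tiles.}
For $z=(t,x)$ let $Q(z,\rho)=(t-\rho^2,t+\rho^2)\times(x-\rho,x+\rho)$. Tile $\R^2$ by rectangles $S_i=Q(z_i,\ep)$. For a given tile, put $Q_l=Q(z_i,2^{l+1}\ep)$ for $l\ge0$, and
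\[
X_l=\avg_{Q_l}|f|,\quad Y_l=\avg_{Q_l}k^2,\quad G_l=\avg_{Q_l}|g|,\quad
G=\sum_l2^{-l}G_l,\quad Y=\sum_l2^{-l(1-2s)}Y_l .
\]
We regard these as step functions on $\R^2$. Note that $G_l\le Y_l^{1/2}X_l^s$. As $\ep\to0$, $Y_0\to k^2$ and $Y\to Ck^2$ in $L^1(\R^2)$.

By Lemma \ref{lem:affine}, $G$ is finite and there is an affine function $\ell(x)$ with
\begin{equation}\label{eq:affine}
\avg_{Q_l}|f-\ell|\le C4^l\ep G\qquad\text{for all }l\ge0 .
\end{equation}
The case $l=0$ bounds $\avg_{Q_0}|\ell|$ by $X_0+C\ep G$, and therefore $X_l\le C4^l(X_0+\ep G)$. Consequently
\begin{equation}\label{eq:G}
G\le C(X_0+\ep G)^s\sum_l2^{-l(1-2s)}Y_l^{1/2}\le C(X_0+\ep G)^sY^{1/2}.
\end{equation}
Call the tile \emph{good} if $\ep G\le\eta X_0$, where $\eta$ is a small constant, and \emph{bad} otherwise. On a bad tile $X_0+\ep G\le C\ep G$, so \eqref{eq:G} yields
\begin{equation}\label{eq:bad}
X_0^{2-2s}\le C\ep^2Y .
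\end{equation}

Let $z$ be a Lebesgue point of $f$ at which $f(z)\ne0$ and the parabolic maximal function of $k^2$ is finite. On the tiles within distance $C\ep$ of $z$ we have $X_0\to|f(z)|$, while $Y$ stays bounded. By \eqref{eq:bad}, all these tiles are good for small $\ep$. Almost every point of $\{k\ne0\}$ is such a point. Hence
\begin{equation}\label{eq:badsmall}
\int_{\text{bad tiles}}Y\longrightarrow0\qquad\text{as }\ep\to0 .
\end{equation}

Let the superscript $\ep$ denote parabolic mollification at scale $\ep$, with a nonnegative kernel which is supported in $Q(0,\ep)$ and even in $x$. On every tile,
\begin{equation}\label{eq:geps}
|g^\ep|^2\le CY_0X_0^{2s}.
\end{equation}
On a good tile with $X_0>0$, relation \eqref{eq:affine} gives
\[
|f^\ep-\ell|+\ep|(f^\ep)'-\ell'|\le C\eta X_0,\qquad|\ell(x_i)|+2\ep|\ell'|\ge X_0/2,
\]
where $x_i$ is the spatial coordinate of $z_i$. If $\eta$ is small, either $|(f^\ep)'|\ge X_0/(20\ep)$ on the whole tile, or $|f^\ep|\ge X_0/10$ on the whole tile. In both cases
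\begin{equation}\label{eq:good}
\avg_{S_i}\big(X_0/|f^\ep|\big)^{1/2}\le C .
\end{equation}

\step{Step 2: Repairing the mollified profile.}
Fix a seed $\psi$ for $[-1,1]^2$. For each bad tile $S_i$, with center $(t_i,x_i)$, set
\[
\psi_i(t,x)=\ep X_0\,\psi\big((t-t_i)/\ep^2,(x-x_i)/\ep\big),\qquad\text{and let}\qquad\tilde v=v^\ep+\sum_i\la_i\psi_i .
\]
Then $|\psi_i'|\ge X_0$ on $S_i$. By \eqref{eq:bad} and \eqref{eq:badsmall},
\begin{equation}\label{eq:seedcost}
\sum_i\int j(\psi_i)=C\sum_{\text{bad}}\ep X_0^{2-2s}\le C\int_{\text{bad tiles}}Y\longrightarrow0 .
\end{equation}
In particular $\sup_{\text{bad}}\ep X_0\to0$, since $2-2s>1$. Hence $\tilde v\to v$ uniformly, for all values of the $\la_i$.

Fix $\delta>0$. Let $E_\ep$ be the set of points outside the supports of the $\psi_i$ at which $(|f|^{2s})^\ep\le(1+\delta)|f^\ep|^{2s}$. On $E_\ep$, the Cauchy--Schwarz inequality gives $j(\tilde v)\le\frac{1+\delta}2(k^2)^\ep$. By Step 1, almost every point of $\{k\ne0\}$ lies in $E_\ep$ for small $\ep$. Thus $\int_{E_\ep^c}Y_0\to0$.

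Set $w=(X_0/|f^\ep|)^{2s}$ on the good tiles with $X_0>0$, and $w=1$ on the other tiles. By \eqref{eq:seeding} and \eqref{eq:geps}, $\E j(\tilde v)\le CY_0w+C\sum_ij(\psi_i)$ everywhere. By H\"older's inequality and \eqref{eq:good},
\[
\int_{E_\ep^c}Y_0w\le\Big(\int Y_0w^{\frac1{4s}}\Big)^{4s}\Big(\int_{E_\ep^c}Y_0\Big)^{1-4s}\longrightarrow0 .
\]
Therefore $\limsup_{\ep\to0}\E I(\tilde v)\le(1+\delta)I(v)$. We can thus choose $\delta$, $\ep$ and the $\la_i$ so that the resulting function $v_1$ is close to $v$, and $I(v_1)$ exceeds $I(v)$ by as little as we wish.

The function $v_1$ is smooth and vanishes for $t\le\tau$. Moreover, $v_1$ and its derivatives tend to $0$ as $|x|\to\infty$, uniformly in $t\le T$. For $v^\ep$ this holds because $v=\cg g$ with $g\in L^{2/(1+s)}(0,T;L^2)$. For the seeds it follows from the convergence of the series in \eqref{eq:seedcost}.

\step{Step 3: Compact support.}
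Let $\chi_n$ be a smooth cutoff equal to $1$ on $[-n,n]$ and to $0$ outside $[-n-1,n+1]$, with derivatives bounded uniformly in $n$. Let $\psi$ be a seed for $[\tau,T]\times[-1,1]$ with support in $\{t>0\}$, and put
\[
v_2=\chi_nv_1+\delta\la_1\psi(\cdot,\cdot-n)+\delta\la_2\psi(\cdot,\cdot+n).
\]
Apply \eqref{eq:seeding} on the supports of the two seeds, using the slope of the seed in the denominator when $n\le|x|\le n+1$. This gives
\[
\E I(v_2)\le I(v_1)+C\int_{|x|\ge n-C}j(v_1)+C\delta^{-2s}\sup_{t\le T,\,|x|\ge n}|\cl(\chi_nv_1)|^2+C\delta^{2-2s}.
\]
Take $\delta$ small and then $n$ large. We obtain $v_2\in C_c^\infty((0,T]\times\R)$, close to $v_1$ in $\cx$, whose action exceeds $I(v_1)$ by as little as we wish.

\step{Step 4: Admissibility.}
Let $\psi$ be a seed, with support in $\{t>0\}$, for a rectangle containing the support of $v_2$. Put $v_3=v_2+\delta\la\psi$. By \eqref{eq:generic}, for every $\gamma\in(0,1)$,
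\[
\E\iint|\cl v_3|^2|v_3'|^{-\gamma}\le C\delta^{-\gamma}\iint|\cl v_2|^2+C\delta^{2-\gamma}\iint|\cl\psi|^2|\psi'|^{-\gamma}<\infty .
\]
So $v_3$ is admissible for almost every $\la$. For $\eta>0$ we also have
\[
\E I(v_3)\le\frac{1+\eta}2\iint|\cl v_2|^2\,\E|v_2'+\delta\la\psi'|^{-2s}+C_\eta\delta^{2-2s}.
\]
By \eqref{eq:generic} and dominated convergence, the right-hand side tends to $(1+\eta)I(v_2)$ as $\delta\to0$. This finishes the proof.
\end{proof}

The action is invariant under spatial translations. The substitution $v(t,x)=c\,w(t/T,x/\sqrt T)$ multiplies it by $|c|^{1+2H}T^{-H}$. Together with Proposition \ref{prop:density}, this shows that
\begin{equation}\label{eq:scaling}
\inf\{I(v):v(T,0)\ge c\}=\ci\,c^{1+2H}T^{-H}\qquad(c>0),
\end{equation}
and that the infimum may be restricted to admissible $v$. The constant $\ci$ is finite because seeds exist, and it is positive by Lemma \ref{lem:compact}(ii).

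\section{Asymptotic properties of the tails}\label{sec:tails}

\subsection{Lower bound by feedback control}
We begin with a coercivity estimate. It says that where $u$ is nearly affine with slope $\om$, the noise acts like a white noise of variance at least $\Lambda_-\om^{2s}$.

\begin{lemma}\label{lem:cell}
Let $0<\la<\Lambda_-$. There exist $L,\eta,C>0$ with the following property. Let $\om,\mu>0$ and $\Delta=[x,x+L/\om]$. Suppose that $f(x+y/\om)=f(x)\pm y+\rho(y)$ for $y\in[0,L]$, where the $\alpha$-H\"older seminorm of $\rho$ is at most $\eta$. Then for all $\vp\in H^1(\Delta)$,
\begin{equation}\label{eq:cell}
\la\int_\Delta\vp^2\le\Big(\om^{-2s}+\frac C{\mu\om^2}\Big)\Big([\vp\,\si(f)]_\Delta^2+\mu\int_\Delta|\vp'|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For every $z$ we have $[\si]_{[z,z+L]}^2\ge\int_z^{z+L}e_\si-CL^{1-2s}$. Choose $L$ so that this is at least $\la_1L$ for all $z$, with some $\la_1>\la$.

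Consider first $\om=1$ and $x=0$. The function $\si(f(y))-\si(f(0)\pm y)$ is bounded by $C\eta$ and has $\alpha$-H\"older seminorm at most $C$. So its seminorm $[\,\cdot\,]_\Delta$ is at most $C\eta^{1-s/\alpha}$. Hence $[\si(f)]_\Delta^2\ge\la L$ if $\eta$ is small. Let $\bar\vp$ be the mean of $\vp$ on $\Delta$. We have
\[
[\vp\si(f)]_\Delta\ge|\bar\vp|\sqrt{\la L}-C\|\vp'\|_2,\qquad\|\vp\|_2\le|\bar\vp|\sqrt L+C\|\vp'\|_2 .
\]
Thus $\sqrt\la\|\vp\|_2\le[\vp\si(f)]_\Delta+C\|\vp'\|_2$. For general $\om$, scaling turns this into
\[
\sqrt\la\|\vp\|_2\le\om^{-s}[\vp\si(f)]_\Delta+C\om^{-1}\|\vp'\|_2 .
\]
The Cauchy--Schwarz inequality gives \eqref{eq:cell}.
\end{proof}

Since $s<\frac14$, we can fix $b$ and $\gamma$ such that
\begin{equation}\label{eq:b}
\tfrac12<b<1-2s,\qquad\gamma<1,\qquad\gamma(1-b)>2s .
\end{equation}
For a bounded predictable $\fk$-valued process $h$, write $\ce(h)=\exp(\int_0^Th\,dB-\frac12\int_0^T\|h_t\|_\fk^2dt)$.

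\begin{proposition}\label{prop:control}
Let $v$ be admissible, $\ep>0$ and $m\ge1$. Set $\mathfrak h(a)=(I(v)/\Lambda_-+\ep)a^{1+2H}$ if $\Lambda_->0$. If $\Lambda_-=0$, set $\mathfrak h(a)=Ca^2$ with a suitable $C=C(v)$. For all large $a$ and all $x\in\R$, there is a bounded predictable $\fk$-valued process $h$, supported in $[x-a^{2b},x+a^{2b}]^2$, such that
\[
\E[\ce(h)\1_A]\ge1-a^{-m},\qquad\text{where}\qquad A=\{\varrho(u^x/a,v)\le\ep,\ \log\ce(h)\le\mathfrak h(a)\}.
\]
\end{proposition}

\begin{proof}
We take $x=0$; no estimate will depend on this choice. Put $g=\cl v$ and $V=av$. Let $J_0$ be a bounded interval, centered at $0$, which contains the spatial support of $v$. Set
\[
\om_0=a^b,\qquad\mu=\om_0^{-2},\qquad J=[-1/\mu,1/\mu].
\]
We say that an event is \emph{likely} if its complement has probability $O(a^{-n})$ for every $n$.

\step{Step 1: The control.}
On $H^1(J)$ consider the quadratic form
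\[
\cq_t(\psi)=[\psi\,\si(u_t)]_J^2+\mu\|\psi\|_{H^1(J)}^2 .
\]
Let $\vp_t\in H^1(J)$ be the unique solution of $\cq_t(\vp_t,\psi)=a\int g_t\psi$ for all $\psi\in H^1(J)$. It depends continuously on $u_t\in C^\alpha(J)$ and on $g_t$, so it is predictable. Define
\[
h_t=\1_{J\times J}\,D(\vp_t\si(u_t)),\qquad q(t)=\cq_t(\vp_t)=a\int g_t\vp_t .
\]
Then $q(t)=\|h_t\|_\fk^2+\mu\|\vp_t\|_{H^1(J)}^2$.

We claim that
\begin{equation}\label{eq:floor}
\int_{J_0}\psi^2\le C\cq_t(\psi).
\end{equation}
Indeed, let $F=\psi\si(u_t)$. On an interval $\Delta\subset J$ we have $\int_\Delta|F-\avg_\Delta F|^2\le C|\Delta|^{2s}[F]_J^2$. Hence the averages of $F$ on $2^nJ_0$ and on $2^{n+1}J_0\cap J$ differ by at most $C2^{-n(1/2-s)}[F]_J$, which is summable in $n$. The average of $F$ on $J$ is at most $C\sqrt\mu\,\|\psi\|_{L^2(J)}$ in absolute value. Since $|F|\ge\si_0|\psi|$, the claim follows.

By \eqref{eq:floor}, $q(t)\le Ca^2$. In particular $h$ is bounded. Let $\QQ=\ce(h)\,\PP$. Under $\QQ$, the process $\tilde B=B-\int h\,dt$ is a cylindrical Wiener process. From now on all probabilities refer to $\QQ$.

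\step{Step 2: The controlled solution.}
Use the equation for $\vp_r$ with $\psi=p_{t-r}(x-\cdot)$ in the mild formulation. We get
\[
u=V+w+Z,\qquad w=\cg f_0+\partial_x\cg f_1,\qquad f_0=-\mu\vp\1_J,\quad f_1=\mu\vp'\1_J,
\]
where $Z$ is the stochastic convolution of $\si(u)$ with respect to $\tilde B$. We have $\|f_0(t)\|_2^2+\|f_1(t)\|_2^2\le\mu q(t)\le Ca^{2-2b}$. The energy estimate for the heat equation gives
\begin{equation}\label{eq:w}
\int_0^T\|w_t'\|_2^2\,dt\le C\mu\int_0^Tq(t)\,dt .
\end{equation}
For $|y|\le1$ we have $\|p_\tau(\cdot+y)-p_\tau\|_{H^1}\le C|y|^{1-b}\tau^{-3/4-(1-b)/2}$, which is integrable in $\tau$ because $b>\frac12$. Hence
\[
|w|\le Ca^{1-b},\qquad|w_t(x+y)-w_t(x)|\le Ca^{1-b}|y|^{1-b}.
\]

Fix $n\ge2$ and let $K^2=\sup_{t,x}\|e_{\si(u_t)}(x)\|_{L^{n/2}(\QQ)}$. This is finite by \eqref{eq:class}, because $\ce(h)\in L^2(\PP)$. By Lemma \ref{lem:conv}(i) and \eqref{eq:interp}, applied to the three terms of $u$,
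\[
K^2\le C\big(a^{2s}+(1+K)^{2s/H}\big).
\]
Therefore $K\le Ca^s$, and
\begin{equation}\label{eq:Z}
\|Z(z)-Z(\bar z)\|_{L^n(\QQ)}\le C\big(d^H+a^sd^{1/2}\big)\qquad\text{for }d=d(z,\bar z)\le1 .
\end{equation}
By Kolmogorov's criterion, the event $\{\varrho(u/a,v)\le\ep\}$ is likely. Moreover
\begin{equation}\label{eq:logE}
\log\ce(h)\le\int_0^Th\,d\tilde B+\frac12\int_0^Tq(t)\,dt,
\end{equation}
and the martingale has quadratic variation at most $\int q\le Ca^2$. The exponential martingale inequality now proves the proposition when $\Lambda_-=0$.

Assume henceforth $\Lambda_->0$. Fix $\la<\Lambda_-$ and take $L,\eta$ from Lemma \ref{lem:cell}. After parabolic rescaling of a box of size $2L/\om_0$, the bound \eqref{eq:Z} becomes $C(\om_0^{-H}+a^s\om_0^{-1/2})d^H$. The prefactor is at most a negative power of $a$, since $b>2s$. Only $O(\om_0^3)$ boxes are needed to cover $[0,T]\times2J_0$. So, by Kolmogorov's criterion, the event $\Omega_1$ on which
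\begin{equation}\label{eq:Omega1}
|Z_t(x)-Z_t(y)|\le\frac\eta3\,(\om_0|x-y|)^\alpha\quad\text{for all }t\le T,\ x,y\in2J_0,\ |x-y|\le L/\om_0
\end{equation}
is likely.

\step{Step 3: The cost of the control.}
We work on $\Omega_1$, at a time $t$ for which $w_t\in H^1$. Starting from the left endpoint of $J_0$, cover $J_0$ by consecutive cells
\[
\Delta_i=[x_i,x_i+L/\om_i],\qquad\om_i=\max(\om_0,|V_t'(x_i)|),\qquad i\ge1 .
\]
On each cell, $V_t'$ varies by at most $Ca/\om_0=o(\om_0)$. Call a cell \emph{steep} if $|V_t'(x_i)|\ge\om_0$. Then $|V_t'|=(1+o(1))\om_i$ on a steep cell, and $|V_t'|\le2\om_0$ on the others. Call a steep cell \emph{good} if $\int_{\Delta_i}|w_t'|^2\le\eta_1\om_i$, where $\sqrt{\eta_1}\,L^{1/2-\alpha}=\eta/3$.

On a good cell, Lemma \ref{lem:cell} applies to $f=u_t$ with $\om=\om_i$. Indeed, the contribution of $V$ to the H\"older seminorm of $\rho$ is $O(a/\om_0^2)=o(1)$. The contribution of $w$ is at most $\eta/3$ by the Cauchy--Schwarz inequality, and that of $Z$ is at most $\eta/3$ by \eqref{eq:Omega1}. The steep cells which are not good have total length at most
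\begin{equation}\label{eq:badlength}
\sum_i\frac L{\eta_1\om_i^2}\int_{\Delta_i}|w_t'|^2\le C\mu\|w_t'\|_2^2 .
\end{equation}

Let $P_t$ be the part of $J_0$ not covered by good cells. We estimate $q(t)=a\int g_t\vp_t$ by \eqref{eq:cell} on the good cells and by \eqref{eq:floor} on $P_t$. The restrictions of $\cq_t$ to the cells add up to at most $\cq_t$. So the Cauchy--Schwarz inequality gives
\[
q(t)^{1/2}\le X(t)^{1/2}+Ca\|g_t\|_{L^2(P_t)},\qquad
X(t)=\frac{a^2}\la\sum_{\text{good}}\Big(\om_i^{-2s}+C\frac{\om_0^2}{\om_i^2}\Big)\int_{\Delta_i}g_t^2 .
\]
We have $(\om_0/\om_i)^2\le(\om_0/\om_i)^\gamma$. Since $v$ is admissible, \eqref{eq:b} shows that
\[
a^2\iint g^2\Big(\frac{\om_0}{|V'|}\Big)^\gamma\le Ca^{2-\gamma(1-b)}=o(a^{2-2s}).
\]
This bounds the second term in $X$. It also bounds the contribution to $a^2\int\|g_t\|_{L^2(P_t)}^2dt$ of the cells which are not steep. By \eqref{eq:badlength} and \eqref{eq:w}, the remaining cells contribute at most $Ca^2\mu^2\int q$, and $a^2\mu^2=a^{2-4b}\to0$. Hence, for each $\delta>0$,
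\[
\int_0^Tq\le(1+\delta)\frac{2I(v)}\la\,a^{2-2s}+o(a^{2-2s})+o(1)\int_0^Tq\qquad\text{on }\Omega_1 .
\]
The last term can be absorbed.

\step{Step 4: Conclusion.}
Choose $\delta$ small and $\la$ close to $\Lambda_-$. For large $a$, we then have $\frac12\int q\le(I(v)/\Lambda_-+\ep/2)a^{2-2s}$ on $\Omega_1$. By the exponential martingale inequality, the event that $\Omega_1$ occurs and $\int h\,d\tilde B>\frac\ep2a^{2-2s}$ has probability at most $\exp(-ca^{2-2s})$. In view of \eqref{eq:logE}, the event $A$ is likely under $\QQ$, which is our claim.
\end{proof}

\subsection{Upper bound by compactness}
The next lemma is the counterpart of Lemma \ref{lem:cell}. We fix $\vartheta\in(s,\alpha)$.

\begin{lemma}\label{lem:hom}
Let $M_1>0$ and let $\vp$ be supported in $[-n,n]$, with $\|\vp\|_{C^1}\le M_1$. Let $f=av+\zeta$, where on $[-n-2,n+2]$ the $C^\theta$ norm of $v'$ is at most $M_1$ and the $\alpha$-H\"older seminorm of $\zeta$ is at most $M_1a^\vartheta$. Then, as $a\to\infty$, uniformly over such $\vp,v,\zeta$,
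\[
a^{-2s}[\vp\,\si(f)]^2\le\Lambda_+\int\vp^2|v'|^{2s}+o(1).
\]
\end{lemma}

\begin{proof}
For $|x|\le n+1$ and $|y|\le a$,
\begin{equation}\label{eq:lin}
|f(x+y/a)-f(x)-v'(x)y|\le Ca^{-\theta}|y|^{1+\theta}+Ca^{\vartheta-\alpha}|y|^\alpha .
\end{equation}
Rescale the integration variable in \eqref{eq:energy} by $1/a$. The integrand is then dominated by $C(1\wedge|y|^{2\alpha})|y|^{-1-2s}$, and \eqref{eq:lin} gives
\[
a^{-2s}e_{\si(f)}(x)=|v'(x)|^{2s}e_\si(f(x))+o(1)
\]
uniformly. By \eqref{eq:product}, it remains to bound $\int\Phi\,e_\si(f)$, where $\Phi=\vp^2|v'|^{2s}$. The functions $\Phi$ are equicontinuous and $e_\si$ is uniformly continuous. Replace $x$ by $x+y/a$, average over $y\in[0,L]$ and use \eqref{eq:lin} again. For fixed $L$ we obtain
\[
\int\Phi\,e_\si(f)=\int\Phi(x)\,\frac1L\int_0^Le_\si\big(f(x)+v'(x)y\big)\,dy\,dx+o(1).
\]
Given $\delta>0$, take $L$ so large that the inner average is at most $\Lambda_++\delta$ wherever $|v'|\ge\delta$. Elsewhere $\Phi\le C\delta^{2s}$. Letting $\delta\to0$ ends the proof.
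\end{proof}

\begin{proposition}\label{prop:upper}
Let $\Gamma\subset\cx$ be closed, and let $M>0$ satisfy $M\Lambda_+<\inf_\Gamma I$. Then
\[
\limsup_{a\to\infty}a^{-(1+2H)}\log\sup_{x\in\R}\PP(u^x/a\in\Gamma)\le-M .
\]
\end{proposition}

\begin{proof}
We take $x=0$; again no estimate will depend on this choice. Let $E=\{u/a\in\Gamma\}$. We may assume $\PP(E)>0$, and we set $\QQ=\PP(\cdot\,|E)$.

\step{Step 1: Conditioning as a drift.}
Apply Girsanov's theorem to the bounded martingale $\PP(E|\mathcal F_t)/\PP(E)$. It provides a predictable $\fk$-valued process $h$ such that $\tilde B=B-\int h\,dt$ is a cylindrical Wiener process under $\QQ$. We have the classical entropy bound (cf.\ \cite{Le})
\begin{equation}\label{eq:entropy}
\frac12\E_\QQ\int_0^T\|h_t\|_\fk^2dt\le\log\frac1{\PP(E)} .
\end{equation}
Indeed, for $h^n=h\1_{\|h\|\le n}$, Jensen's inequality gives
\[
\frac12\E_\QQ\int_0^T\|h_t^n\|_\fk^2dt=\E_\QQ\log\ce(h^n)\le\log\E_\QQ\ce(h^n)\le\log\frac1{\PP(E)},
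\]
and we let $n\to\infty$.

Let $\tau$ be the first time at which $\int_0^t\|h_r\|_\fk^2dr$ reaches $2Ma^{2-2s}$, or $T$ if there is no such time. Let $F_r=\si(u_r)\1_{r\le\tau}$. On $[0,\tau]$ we have $u=U+Z$, where $Z$ is the stochastic convolution of $F$ with respect to $\tilde B$, and
\[
U(t,x)=\int_0^t\big\langle D(p_{t-r}(x-\cdot)F_r),h_r\big\rangle_\fk\,dr .
\]

\step{Step 2: A priori bounds.}
Put $A(t)=\|U_t'\|_*$ and $N=N(Z)$. Suppose that $e_{F_r}(y)\le\jb y^2K(r)^2$ for some $K\ge1$. By \eqref{eq:product} and \eqref{eq:kernel}, interpolating between $j=1$ and $j=2$,
\[
A(t)\le C\int_0^{t\wedge\tau}(t-r)^{-\varkappa}K(r)\|h_r\|_\fk\,dr .
\]
So \eqref{eq:young} and Lemma \ref{lem:conv}(ii) give, for a fixed large $m$,
\begin{equation}\label{eq:AN}
\|A\|_{L^2(0,T)}\le Ca^{1-s}K_*,\qquad\|N\|_{L^m(\QQ)}\le C\|K_*\|_{L^m(\QQ)} .
\end{equation}
By \eqref{eq:interp} we may first take $K=C(1+N(u)^{s/\alpha})$. Since $\QQ\le\PP/\PP(E)$, this shows that $\|A\|_2$ and $N$ belong to $L^m(\QQ)$.

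Next we apply \eqref{eq:interp} to the decomposition $u=U+Z$. It allows the choice
\begin{equation}\label{eq:K}
K(r)=C\big(1+A(r)^s+N^{s/\alpha}\big),\qquad\text{for which}\qquad K_*\le C\big(1+\|A\|_2^s+N^{s/\alpha}\big).
\end{equation}
By \eqref{eq:AN}, the finite number $X=\|K_*\|_{L^m(\QQ)}$ satisfies $X\le C(1+a^{s(1-s)}X^s+X^{s/\alpha})$. Hence $X\le Ca^s$, with $C$ independent of $E$. By Markov's inequality,
\begin{equation}\label{eq:Nsmall}
\QQ(N>a^\vartheta)\le Ca^{-m(\vartheta-s)} .
\end{equation}

On $\{N\le a^\vartheta\}$, relations \eqref{eq:AN} and \eqref{eq:K} give $K_*\le C(a^s+a^{s(1-s)}K_*^s)$, so that $K_*\le Ca^s$. Using \eqref{eq:qv} as well, we find that on this event
\begin{equation}\label{eq:path}
\|A\|_2\le Ca,\qquad|U(z)-U(\bar z)|\le Ca\jb x\,d(z,\bar z)^H\quad\text{for }d(z,\bar z)\le1 .
\end{equation}

\step{Step 3: The cost of reaching $\Gamma$.}
We claim that for all large $a$,
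\begin{equation}\label{eq:claim}
\int_0^T\|h_t\|_\fk^2dt\ge2Ma^{2-2s}\qquad\QQ\text{-a.s. on }\{N\le a^\vartheta\}.
\end{equation}
Suppose not. Then there are $a_n\to\infty$, base points $x_n$ and realizations $u_n=U_n+Z_n$ on $[0,T]$, such that $u_n/a_n\in\Gamma$, $N(Z_n)\le a_n^\vartheta$, the bounds \eqref{eq:path} hold, and the integral in \eqref{eq:claim} is smaller than $2Ma_n^{2-2s}$. By Lemma \ref{lem:compact}(i), along a subsequence $v_n=U_n/a_n$ converges to some $v\in\cv$. Since $Z_n/a_n\to0$ in $\cx$ and $\Gamma$ is closed, $v\in\Gamma$.

For a test function $\vp$, Fubini's theorem gives $\jb{\cl U_n,\vp}=\int\jb{D(\vp_t\si(u_n(t))),h_t}_\fk\,dt$. Therefore
\[
\jb{\cl v_n,\vp}^2\le2M\int_0^Ta_n^{-2s}[\vp_t\si(u_n(t))]^2dt .
\]
Fix $M_1>1$. At the times when $A_n(t)\le M_1a_n$ we use Lemma \ref{lem:hom}. At the other times, \eqref{eq:product} and \eqref{eq:K} bound the integrand by $C(A_n(t)/a_n)^{2s}$. By \eqref{eq:path}, these times contribute at most $CM_1^{2s-2}$. Let $n\to\infty$ and then $M_1\to\infty$. Using Lemma \ref{lem:compact}(i), we obtain
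\[
\jb{\cl v,\vp}^2\le2M\Lambda_+\iint\vp^2|v'|^{2s}.
\]
By \eqref{eq:dual}, $I(v)\le M\Lambda_+<\inf_\Gamma I$. This contradiction proves \eqref{eq:claim}.

Finally, \eqref{eq:entropy}, \eqref{eq:Nsmall} and \eqref{eq:claim} give $\log(1/\PP(E))\ge(1-o(1))Ma^{2-2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}(i)]
The rate function is good by Lemma \ref{lem:compact}(ii), and the upper bound is Proposition \ref{prop:upper}. For an admissible $v$, Proposition \ref{prop:control} gives
\[
\PP\big(\varrho(u^x/a,v)\le\ep\big)\ge e^{-\mathfrak h(a)}\E[\ce(h)\1_A]\ge\tfrac12\exp\big(-(I(v)/\Lambda+\ep)a^{1+2H}\big).
\]
Proposition \ref{prop:density} extends the lower bound to all open sets. Relation \eqref{eq:tail} follows from \eqref{eq:scaling} with $T=t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and of the limit shape theorem}\label{sec:proof}

We write $a_R=(\log R)^{1/(1+2H)}$ and take $T=t$ in the proof of Theorem \ref{thm:main}.

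\subsection{Proof of the lower bound by orthogonality}

\begin{proposition}\label{prop:occur}
Let $v$ be admissible with $I(v)<\Lambda_-$. Then
\[
\lim_{R\to\infty}\ \inf_{|x|\le R}\varrho(u^x/a_R,v)=0\qquad\text{a.s.}
\]
If $\Lambda_-=0$, the same conclusion holds for every admissible $v$, with $a_R$ replaced by $c\sqrt{\log R}$ for a small $c=c(v)>0$.
\end{proposition}

\begin{proof}
Let $a$ be the height in the statement, and let $\ep$ be small. There is $\delta>0$ such that $\mathfrak h(a)\le(1-2\delta)\log R$ in Proposition \ref{prop:control}. For large $R$, choose $n\ge R^{1-\delta}$ points $x_1,\dots,x_n\in[-R,R]$ such that the intervals $[x_i-a^{2b},x_i+a^{2b}]$ are disjoint. Let $h^i$ and $A_i$ be the corresponding controls and events, and set
\[
S=\frac1n\sum_{i=1}^n\ce(h^i)\1_{A_i}.
\]
Then $\E S\ge1-a^{-m}$. For $i\ne l$, the controls $h^i$ and $h^l$ have disjoint supports, so $\ce(h^i)\ce(h^l)=\ce(h^i+h^l)$ has mean one. On the diagonal, $\E[\ce(h^i)^2\1_{A_i}]\le e^{\mathfrak h(a)}$. Hence
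\[
\E S^2\le1+e^{\mathfrak h(a)}/n\le1+R^{-\delta}.
\]
By the Cauchy--Schwarz inequality,
\[
\PP(\text{no }A_i\text{ occurs})=\PP(S=0)\le1-\frac{(\E S)^2}{\E S^2}\le2a^{-m}+R^{-\delta}.
\]
For large $m$ this is summable along $R=e^k$, $k\in\mathbb N$. The Borel--Cantelli lemma gives the assertion along this sequence. It extends to all $R$, because the ratio of the heights at $e^{k+1}$ and at $e^k$ tends to one.
\end{proof}

Suppose that $\Lambda_->0$. By \eqref{eq:scaling}, there are admissible $v$ with $I(v)<\Lambda_-$ and with $v(t,0)$ arbitrarily close to $(\Lambda_-t^H/\ci)^{1/(1+2H)}$. Proposition \ref{prop:occur} then gives the lower bound in Theorem \ref{thm:main}, which also implies its last assertion.

If $\Lambda_-=0$, the last assertion follows from the second part of the proposition, applied to any admissible $v$ with $v(t,0)>0$. It shows in particular that the lower limit in \eqref{eq:main} is nonnegative.

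\subsection{Proof of the upper bound}

\begin{proposition}\label{prop:avoid}
Let $\Gamma\subset\cx$ be closed, with $\inf_\Gamma I>\Lambda_+$. Almost surely, for all large $k\in\mathbb N$, there is no integer $i$ such that $|i|\le e^{k+1}+1$ and $u^i/a_{e^k}\in\Gamma$.
\end{proposition}

\begin{proof}
We can take $M>1$ in Proposition \ref{prop:upper}. So there is $\delta>0$ such that $\PP(u^i/a_{e^k}\in\Gamma)\le e^{-(1+\delta)k}$ for all $i$ and all large $k$. A union bound and the Borel--Cantelli lemma conclude the proof.
\end{proof}

Let $c>(\Lambda_+t^H/\ci)^{1/(1+2H)}$ and $\Gamma=\{v:\max_{0\le y\le1}v(t,y)\ge c\}$. By translation invariance and \eqref{eq:scaling}, $\inf_\Gamma I>\Lambda_+$. Hence, almost surely for large $k$ and $e^k\le R\le e^{k+1}$,
\[
\max_{|x|\le R}u(t,x)\le c\,a_{e^k}\le c\,a_R .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Theorem \ref{thm:ldp}(ii)]
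The set $\ck=\{I\le\Lambda\}$ is compact and invariant under spatial translations, and $c\ck\subset\ck$ for $0\le c\le1$. By homogeneity and Proposition \ref{prop:density}, every element of $\ck$ is a limit of admissible functions of action smaller than $\Lambda$. Apply Proposition \ref{prop:occur} to a finite net of such functions. It follows that, almost surely for large $R$, every element of $\ck$ is within $\ep$ of some $u^x/a_R$ with $|x|\le R$.

Conversely, let $\Gamma$ be the set of $v$ such that $\varrho(v(\cdot,y+\cdot),\ck)\ge\ep$ for some $y\in[0,1]$. It is closed and disjoint from $\ck$. Since $I$ has compact level sets, $\inf_\Gamma I>\Lambda$. By Proposition \ref{prop:avoid}, almost surely for large $k$, we have $\varrho(u^x/a_{e^k},\ck)<\ep$ for all $|x|\le e^{k+1}$. Multiplication by $a_{e^k}/a_R\le1$ does not increase distances and maps $\ck$ into itself. So the same bound holds for $u^x/a_R$ when $e^k\le R\le e^{k+1}$ and $|x|\le R$.
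\end{proof}

\section{Appendix}

The following estimate of Campanato type was used in the proof of Proposition \ref{prop:density}.

\begin{lemma}\label{lem:affine}
Let $g\in L^1(\R;L^2(\R))$ vanish for $t\notin[0,T]$, and let $f=\partial_x\cg g$. Fix $z_0\in\R^2$ and $\ep>0$. Set $Q_l=Q(z_0,2^{l+1}\ep)$, $G_l=\avg_{Q_l}|g|$ and $G=\sum_{l\ge0}2^{-l}G_l$. Then $G<\infty$, and there is an affine function $\ell$ of $x$ alone such that
\[
\avg_{Q_n}|f-\ell|\le C4^n\ep G\qquad\text{for all }n\ge0,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in space, $G_l\le C(2^l\ep)^{-5/2}\|g\|_{L^1(L^2)}$. This shows that $G<\infty$ and that the series below converge. We have $f=\Pi*g$, where $\Pi(t,x)=\partial_xp_t(x)\1_{t>0}$. This kernel is smooth away from the origin and satisfies $|\partial_t^i\partial_x^j\Pi(z)|\le Cd(z,0)^{-2-2i-j}$ for $2i+j\le2$.

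Write $g=\sum_{l\ge0}g_l$, where $g_0=g\1_{Q_1}$ and $g_l=g\1_{Q_{l+1}\setminus Q_l}$ for $l\ge1$. Then $\|g_l\|_1\le C(2^l\ep)^3G_{l+1}$. For $l\ge1$, let $\ell_l$ be the first order Taylor polynomial in $x$ of $\Pi*g_l$ at $z_0$. Put $\ell_0=0$ and $\ell=\sum_l\ell_l$.

If $l\ge n+1$, Taylor's formula gives, on $Q_n$,
\[
|\Pi*g_l-\ell_l|\le C(2^n\ep)^2(2^l\ep)^{-4}\|g_l\|_1\le C4^n\ep\,2^{-l}G_{l+1}.
\]
If $l\le n$, we use that the integral of $|\Pi|$ over any translate of $Q_n$ is at most $C2^n\ep$. We get
\[
\avg_{Q_n}|\Pi*g_l|+\sup_{Q_n}|\ell_l|\le C2^n\ep\,G_{l+1}\le C4^n\ep\,2^{-l}G_{l+1}.
\]
Summing over $l$ proves the lemma.
\end{proof}

\end{document}
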